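\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\diff}{\smallsetminus}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\addN}{\mathrm{add}(\mathcal{N})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}

\begin{document}

\title{Countably Compact Measures on Polish Spaces and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

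\maketitle

\begin{abstract}
  \noindent Fremlin asked whether every probability measure defined on
  a $\sigma$-algebra of Borel subsets of a Polish space is countably
  compact.  We show that this statement is equivalent to the continuum
  hypothesis, and that its restriction to separable measures is
  independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a Polish space, let $\Sigma$ be a $\sigma$-algebra made of
some of the Borel subsets of $P$, and let $\mu$ be a probability
measure on $\Sigma$.  A family $\K$ of sets is \emph{countably
  compact} if each of its countable subfamilies with the finite
intersection property has a common point.  Can we find such a family
$\K \subseteq \Sigma$ with respect to which $\mu$ is inner regular?
When we can, $\mu$ itself is called countably compact.

The notion is due to Marczewski \cite{Mar53}, who isolated it as the
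part of tightness that is needed in the Daniell-Kolmogorov theorem.
Pachl later showed that it is also the exact condition for the
existence of disintegrations \cite{Pac78}.  If $\Sigma$ contains all
the Borel sets, then the compact sets answer our question.  In
general, however, $\Sigma$ may contain very few compact sets, and
$\mu$ may have no extension to the Borel $\sigma$-algebra.

The question was raised by Fremlin, and is known as Problem~FN; see
\cite{Fre00,BNP05}.  Fremlin proved that $\mu$ always has a weaker,
game-theoretic property, weak $\alpha$-favourability, and that $\mu$
is countably compact if $\Sigma$ is generated by $\aleph_1$ sets
\cite{Fre00}.  The answer is therefore positive under the continuum
hypothesis (CH).  Borodulin-Nadzieja and Plebanek proved in ZFC that
$\mu$ is the image of a regularly monocompact measure \cite{BNP05};
monocompactness, which goes back to Tops{\o}e \cite{Top79}, is the
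variant of countable compactness where only decreasing sequences are
tested.  To the best of our knowledge, it has remained open whether CH
can be removed.

Our main result is that it cannot: \emph{whenever CH fails, the answer
  is negative}.  Hence a positive answer to Problem~FN is equivalent
to CH.  The same construction gives, in ZFC, a regularly monocompact
probability measure that is not countably compact.  Its
$\sigma$-algebra has $\aleph_2$ generators, and no smaller number is
possible.

The construction resembles, and borrows its vocabulary from,
Goubault-Larrecq's approach to products of
continuous valuations \cite[Section~5]{GL18}.  One adds a point $\bot$
to each factor, so that every subproduct embeds in the full product by
padding with $\bot$, and one then restricts the product valuation to a
subspace that supports it.  In \cite{GL18}, the purpose of the last
step is to get rid of $\bot$.  We choose a support at the other
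extreme, whose points are equal to $\bot$ at all but countably many
places.  Such points can be coded by elements of a Polish space.  There
is also room to require that their remaining coordinates be pairwise
distinct, and that turns out to be incompatible with countable
compactness as soon as there are $\aleph_2$ coordinates.

The resulting measure is not separable, and this cannot be avoided.
We show that every separable measure on a $\sigma$-algebra of Borel
sets is countably compact under Martin's axiom, while there is a
separable counterexample in the random real model.

\paragraph{Outline.}  Section~\ref{sec:prelim} fixes the vocabulary
and states the problem.  We build our measure in
Section~\ref{sec:lifts}, show that it is regularly monocompact in
Section~\ref{sec:mono}, and show that it is not countably compact in
Section~\ref{sec:collide}.  Section~\ref{sec:strategies} contains the
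positive results.  They include Fremlin's, so that the equivalence with
CH, which we derive in Section~\ref{sec:polish}, is proved here in
full.  We deal with separable measures in Section~\ref{sec:separable}.

\section{Preliminaries}
\label{sec:prelim}

We work in ZFC.  We refer to \cite[\S451]{Fre03} for countably compact
measures, to \cite{Kec95} for Polish spaces, and to \cite{BJ95} for
cardinal invariants.  All our measures are countably additive
probability measures, and are not assumed to be complete.  We write
$f[\mu]$ for the image of $\mu$ by a measurable map $f$.

A family $\K$ of sets is \emph{countably compact} if
$\bigcap_{n \in \nat} K_n \neq \emptyset$ for every sequence
${(K_n)}_{n \in \nat}$ in $\K$ whose finite intersections are all
non-empty.  It is \emph{monocompact} if that holds for decreasing
sequences.

Let $(X, \Sigma, \mu)$ be a probability space.  A family $\K$ of
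subsets of $X$ \emph{approximates} $\mu$ if, for every $E \in \Sigma$
of positive measure and every $\epsilon > 0$, there are $K \in \K$ and
$E' \in \Sigma$ such that $E' \subseteq K \subseteq E$ and
$\mu(E \diff E') < \epsilon$.  If in addition $\K \subseteq \Sigma$,
then $\mu$ is \emph{inner regular} with respect to $\K$.  The measure
$\mu$ is \emph{countably compact}, resp.\ \emph{regularly
  monocompact}, if it is inner regular with respect to some countably
compact, resp.\ monocompact, family.  Marczewski only asks for a
countably compact approximating family.  Our positive results produce
families inside $\Sigma$, and our negative results exclude all
approximating families, so either definition can be used.

\begin{problem}[Fremlin's Problem FN]
  \label{pb:FN}
  Let $\mu$ be a probability measure on a sub-$\sigma$-algebra of the
  Borel $\sigma$-algebra of a Polish space.  Must $\mu$ be countably
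  compact?
\end{problem}

The \emph{Banach-Mazur game} of $\mu$ is played as follows.  Players I
and II take turns in choosing sets
$A_0 \supseteq B_0 \supseteq A_1 \supseteq B_1 \supseteq \cdots$ in
$\Sigma$, all of positive measure.  Player~II, who chooses the sets
$B_n$, wins if $\bigcap_n B_n \neq \emptyset$.  Following
\cite{Fre00}, $\mu$ is \emph{weakly $\alpha$-favourable} if II has a
winning strategy, and \emph{$\alpha$-favourable} if she has one that
only looks at the last move.  A regularly monocompact measure is
$\alpha$-favourable, since II can always answer inside the monocompact
family.

The measure $\mu$ is \emph{separable} if $\Sigma$ has a countably
generated sub-$\sigma$-algebra $\Sigma_0$ such that every set in
$\Sigma$ differs from some set in $\Sigma_0$ by a null set.

Products of measurable spaces carry the product $\sigma$-algebra.
Every measurable subset $E$ of a product \emph{depends only on} some
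countable set $J$ of coordinates, meaning that $E$ is the inverse image
of a measurable subset of the subproduct indexed by $J$.

We write $C$ for the Cantor space $\{0,1\}^\nat$, $\lambda$ for the
fair coin measure on $C$, and $\V$ for the countable family of
non-empty clopen subsets of $C$.  The cardinal $\addN$ is the least
number of $\lambda$-null sets whose union is not null, $\covN$ is the
least number of null sets that cover $C$, and $\nonN$ is the least
size of a subset of $C$ that is not null.  (Here subsets of null sets
count as null.)  The cardinal $\addN$ is regular and uncountable.  For
every Borel probability measure $\theta$ on $C$, a union of fewer than
$\addN$ $\theta$-null sets is included in a $\theta$-null Borel set.
Indeed, such a union contains no atom, and the continuous part of
$\theta$ is Borel isomorphic to a multiple of $\lambda$
\cite[Theorem~17.41]{Kec95}.

\section{Lifts and supports}
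\label{sec:lifts}

Given a probability space $(Y, \B, \nu)$, let us call \emph{support}
of $\nu$ any subset of $Y$, measurable or not, that meets every set of
positive measure.  Such sets are traditionally called thick.  They play
the role of the supports of valuations of \cite[Section~5]{GL18},
because of the following standard fact.

\begin{lemma}
  \label{lemma:support}
  Let $(Y, \B, \nu)$ be a probability space, and $\pi \colon Z \to Y$
  be a map whose image is a support of $\nu$.  The formula
  $\nu^\pi(\pi^{-1}(E)) \eqdef \nu(E)$ defines a probability measure
  $\nu^\pi$ on the $\sigma$-algebra $\{\pi^{-1}(E) \mid E \in \B\}$.
\end{lemma}
\begin{proof}
  If $\pi^{-1}(E) = \pi^{-1}(E')$, then the symmetric difference of
  $E$ and $E'$ misses the image of $\pi$, hence is null.  This shows
  that $\nu^\pi$ is well defined.  If the sets $\pi^{-1}(E_n)$,
  $n \in \nat$, are pairwise disjoint, then $E_m \cap E_n$ is null for
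  all $m \neq n$, for the same reason, and so
  $\nu(\bigcup_n E_n) = \sum_n \nu(E_n)$.
\end{proof}

The \emph{lift} $C_\bot$ is obtained by adding to $C$ a point $\bot$
whose only neighborhood is the whole space.  Its Borel sets are the
sets $B$ and $B \cup \{\bot\}$, where $B$ is Borel in $C$.  We see
$\lambda$ as a measure on $C_\bot$ that gives mass $0$ to $\bot$.

For every set $I$, let $Y_I \eqdef C_\bot^I$, with its product
$\sigma$-algebra $\B_I$ and the product $\lambda_I$ of copies of
$\lambda$.  We think of $y \in Y_I$ as a partial map from $I$ to $C$,
whose \emph{domain} is $\{i \in I \mid y(i) \neq \bot\}$.  For
$J \subseteq I$, let $p_J \colon Y_I \to Y_J$ be restriction, and let
$e_J \colon Y_J \to Y_I$ be extension by $\bot$.  These maps form an
embedding-projection pair, as in \cite{GL18}; in particular,
$p_J \circ e_J$ is the identity.  For countable $J$, let
$\Inj_J \subseteq C^J$ be the set of injective total maps from $J$ to
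$C$.

\begin{definition}
  \label{defn:X}
  $X_I$ is the set of those $x \in Y_I$ whose domain is finite or
  countable, and which are injective on their domain.
\end{definition}

\begin{lemma}
  \label{lemma:X}
  Let $I$ be a set.  Then:
  \begin{enumerate}
  \item for every countable $J \subseteq I$, $\Inj_J$ is measurable,
    $\lambda_J(\Inj_J) = 1$, and $e_J$ maps $\Inj_J$ into $X_I$;
  \item $X_I$ is a support of $\lambda_I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. The complement of $\Inj_J$ in $Y_J$ is the union of the countably
  many sets $\{y \mid y(i) = \bot\}$ and $\{y \mid y(i) = y(j)\}$,
  where $i, j \in J$ and $i \neq j$.  They are measurable, and they are
  null because $\lambda$ vanishes on points.  The last claim follows
  from the definition of $X_I$.

  2. Let $E \in \B_I$ have positive measure, and write it as
  $p_J^{-1}(E')$ with $J$ countable and $E' \in \B_J$.  Since
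  $\lambda_J(E') > 0$, item~1 gives us a point $y$ in
  $E' \cap \Inj_J$.  Then $e_J(y)$ is in $E \cap X_I$.
\end{proof}

Applying Lemma~\ref{lemma:support} to the inclusion map, we obtain a
probability space $(X_I, \Sigma_I, \mu_I)$, where
$\Sigma_I \eqdef \{E \cap X_I \mid E \in \B_I\}$ and
$\mu_I(E \cap X_I) \eqdef \lambda_I(E)$.  Each coordinate is defined
almost everywhere, although at each point only countably many
coordinates are defined.

\section{Monocompactness}
\label{sec:mono}

For every countable $J \subseteq I$ and every non-empty compact subset
$Q$ of $C^J$ included in $\Inj_J$, let
\[
  [J, Q] \eqdef \{x \in X_I \mid p_J(x) \in Q\}.
\]
This set is in $\Sigma_I$.  The point $\bot$ is what makes item~2
below true.

\begin{lemma}
  \label{lemma:cylinders}
  Let $I$ be a set.
  \begin{enumerate}
  \item If $E \in \B_I$ has positive measure and depends only on the
    countable set $J$, then $E \cap X_I$ contains sets of the form
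    $[J, Q]$ of measure arbitrarily close to $\mu_I(E \cap X_I)$.
  \item If $[J', Q'] \subseteq [J, Q]$, then $J \subseteq J'$, and
    restriction to $J$ maps $Q'$ into $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. Write $E$ as $p_J^{-1}(E')$.  The set $E' \cap \Inj_J$ is Borel
  in the compact metrizable space $C^J$, and has measure
  $\lambda_I(E)$.  Hence it contains compact sets $Q$ of measure
  arbitrarily close to that number, and
  $\mu_I([J, Q]) = \lambda_J(Q)$.

  2. Let $y \in Q'$.  The point $e_{J'}(y)$ is in $[J', Q']$, hence in
  $[J, Q]$.  Therefore its domain $J'$ contains $J$, and its
  restriction to $J$ is in $Q$.
\end{proof}

The next argument builds a point as an element of a projective limit of
compact sets, as in \cite[Sections~7 and~8]{GL18}.  We only need the
classical Hausdorff case of Steenrod's theorem: a projective limit of
non-empty compact Hausdorff spaces is non-empty.

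\begin{proposition}
  \label{prop:mono}
  For every set $I$, $\mu_I$ is regularly monocompact.  If
  $|I| \leq \aleph_1$, then $\mu_I$ is countably compact.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma:cylinders}, item~1, $\mu_I$ is inner regular
  with respect to the sets $[J, Q]$.  Let
  ${([J_n, Q_n])}_{n \in \nat}$ be a decreasing sequence.  By item~2,
  the sets $J_n$ increase, and the spaces $Q_n$ form a projective
  system under restriction.  A point of its limit is a map $y$ from
  $J \eqdef \bigcup_n J_n$ to $C$ whose restriction to each $J_n$ is
  in $Q_n$.  Any two elements of $J$ lie in a common $J_n$, so $y$ is
  injective.  Hence $e_J(y)$ is in $X_I$, and in every $[J_n, Q_n]$.

  If $|I| \leq \aleph_1$, we may assume that $I$ is an ordinal at most
  $\omega_1$.  Let us keep only those sets $[J, Q]$ where $J$ is a
  countable initial segment.  Every countable subset of $I$ lies in
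  such a segment, so inner regularity still holds.  Consider a
  sequence $[J_n, Q_n]$ of such sets with non-empty finite
  intersections, and let $J \eqdef \bigcup_n J_n$.  The closed sets
  $\{y \in C^J \mid y_{|J_n} \in Q_n\}$ have non-empty finite
  intersections, too: take a point of the corresponding intersection
  in $X_I$, restrict it to $J$, and replace its $\bot$ values by any
  point of $C$.  By compactness they have a common point $y$.  The sets
  $J_n$ form a chain, so $y$ is injective, and we conclude as before.
\end{proof}

\section{Collisions}
\label{sec:collide}

We now show that, with $\aleph_2$ coordinates, countable compactness
forces two of them to agree somewhere.  The combinatorial input is a
classical observation of Sierpi\'nski's; see \cite{Kur51,Frl86}.

\begin{lemma}
  \label{lemma:free}
  Let $|I| \geq \aleph_2$, and for each $i \in I$, let $J_i$ be a
  countable subset of $I$.  There are distinct $i, j \in I$ such that
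  $j \notin J_i$ and $i \notin J_j$.
\end{lemma}
\begin{proof}
  Take $S \subseteq I$ of cardinality $\aleph_1$.  Pick $j$ outside
  $S \cup \bigcup_{i \in S} J_i$, then pick $i$ in $S \diff J_j$.
\end{proof}

\begin{lemma}
  \label{lemma:swap}
  Let $i, j$ be distinct elements of $I$, and let
  $\tau \colon Y_I \to Y_I$ exchange coordinates $i$ and $j$.  Let
  $G, H \in \B_I$, where $G$ does not depend on coordinate $j$ and $H$
  does not depend on coordinate $i$.  Then
  \[
    \lambda_I(G \cap H) \geq \lambda_I(G \cap \tau^{-1}(H))^2.
  \]
\end{lemma}
\begin{proof}
  Write the points of $Y_I$ as triples $(s, u, v)$, where $u$ is
  coordinate $i$, $v$ is coordinate $j$, and $s$ collects the other
  ones.  There are Borel sets $G_s, H_s \subseteq C_\bot$ such that
  $G = \{(s,u,v) \mid u \in G_s\}$ and
  $H = \{(s,u,v) \mid v \in H_s\}$, and then
  $\tau^{-1}(H) = \{(s,u,v) \mid u \in H_s\}$.  By Fubini's theorem and
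  the Cauchy-Schwarz inequality,
  \begin{align*}
    \lambda_I(G \cap H)
    & = \int \lambda(G_s) \, \lambda(H_s) \, ds
      \geq \int \lambda(G_s \cap H_s)^2 \, ds \\
    & \geq \Big(\int \lambda(G_s \cap H_s) \, ds\Big)^2
      = \lambda_I(G \cap \tau^{-1}(H))^2,
  \end{align*}
  where the integrals are taken with respect to
  $\lambda_{I \diff \{i,j\}}$.
\end{proof}

\begin{theorem}[Collisions]
  \label{thm:collide}
  Let $|I| \geq \aleph_2$, and let $\pi \colon Z \to Y_I$ be a map
  whose image is a support of $\lambda_I$.  If some countably compact
  family $\K$ approximates $\lambda_I^\pi$, then there are a point
  $z \in Z$ and distinct $i, j \in I$ such that
  $\pi(z)(i) = \pi(z)(j) \neq \bot$.
\end{theorem}
\begin{proof}
  For $i \in I$ and $V \in \V$, let
  $U_{iV} \eqdef \{y \in Y_I \mid y(i) \in V\}$.  For every
  $k \in \nat$, choose $K_{iVk} \in \K$ and $E_{iVk} \in \B_I$ such
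  that
  \begin{equation}
    \label{eq:approx}
    \pi^{-1}(E_{iVk}) \subseteq K_{iVk} \subseteq \pi^{-1}(U_{iV}),
    \qquad
    \lambda_I(U_{iV} \diff E_{iVk}) < 2^{-k}.
  \end{equation}
  In particular, $U_{iV} \diff \bigcup_k E_{iVk}$ is null.

  For each $i$, the countably many sets $E_{iVk}$ depend only on some
  countable set $J_i$.  Fix $i$ and $j$ as given by
  Lemma~\ref{lemma:free}.  No set $E_{iVk}$ depends on coordinate $j$,
  and no set $E_{jVk}$ depends on coordinate $i$.  Let $\tau$ exchange
  those two coordinates.  It preserves $\lambda_I$, and
  $\tau^{-1}(U_{jV}) = U_{iV}$.  Let $\mathcal E$ be the countable
  family of all sets $E_{iVk}$ and $\tau^{-1}(E_{jVk})$, where
  $V \in \V$ and $k \in \nat$.

  We pick a point $y \in Y_I$ outside the following countably many
  null sets:
  \begin{enumerate}
  \item the set of points whose coordinate $i$ is $\bot$;
  \item the sets $U_{iV} \diff \bigcup_k E_{iVk}$ and
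    $U_{iV} \diff \bigcup_k \tau^{-1}(E_{jVk})$, $V \in \V$;
  \item those finite intersections of members of $\mathcal E$ that are
    null.
  \end{enumerate}
  By item~1, $t \eqdef y(i)$ is in $C$.  Let $\V_t$ be the family of
  clopen neighborhoods of $t$.  By item~2, for each $V \in \V_t$ there
  are numbers $k(V)$ and $\ell(V)$ such that $y$ is in $E_{iVk(V)}$
  and in $\tau^{-1}(E_{jV\ell(V)})$.

  We claim that the countable family of all sets $K_{iVk(V)}$ and
  $K_{jV\ell(V)}$, $V \in \V_t$, has the finite intersection property.
  Let $\mathcal F$ be a finite non-empty subset of $\V_t$, and define
  \[
    G \eqdef \bigcap_{V \in \mathcal F} E_{iVk(V)}, \qquad
    H \eqdef \bigcap_{V \in \mathcal F} E_{jV\ell(V)}.
  \]
  The set $G \cap \tau^{-1}(H)$ is a finite intersection of members of
  $\mathcal E$, and contains $y$.  By item~3, it has positive measure.
  By Lemma~\ref{lemma:swap}, so does $G \cap H$.  Hence
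  $\pi^{-1}(G \cap H)$ is non-empty, and by (\ref{eq:approx}) it is
  included in $K_{iVk(V)} \cap K_{jV\ell(V)}$ for every
  $V \in \mathcal F$.  This proves the claim.

  Since $\K$ is countably compact, some point $z$ lies in all those
  sets.  By (\ref{eq:approx}) again, $\pi(z)(i)$ and $\pi(z)(j)$ are in
  every $V \in \V_t$, so both are equal to $t$.
\end{proof}

\begin{corollary}
  \label{corl:ZFC}
  The measure $\mu_I$ is countably compact if and only if
  $|I| \leq \aleph_1$.  In particular, $\mu_{\omega_2}$ is a regularly
  monocompact, hence $\alpha$-favourable, probability measure on a
  $\sigma$-algebra generated by $\aleph_2$ sets, and it is not
  countably compact.
\end{corollary}
\begin{proof}
  Use Proposition~\ref{prop:mono}, and apply Theorem~\ref{thm:collide}
  to the inclusion of $X_I$ in $Y_I$.  The $\sigma$-algebra $\Sigma_I$
  is generated by the sets $U_{iV} \cap X_I$.
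\end{proof}

\section{Winning strategies}
\label{sec:strategies}

We turn to positive results.  The first one is due to Fremlin
\cite{Fre00}, and we include a proof for completeness.

\begin{proposition}[Fremlin]
  \label{prop:game}
  Let $P$ be a Polish space, and $\Sigma$ be a $\sigma$-algebra of
  Borel subsets of $P$.  Every probability measure $\mu$ on $\Sigma$
  is weakly $\alpha$-favourable.
\end{proposition}
\begin{proof}
  Let $\mu^*$ be the outer measure of $\mu$.  Every $S \subseteq P$ has
  an \emph{envelope}, namely a set $B \in \Sigma$ such that
  $S \subseteq B$ and $\mu(B) = \mu^*(S)$.  If $A \in \Sigma$ is a
  subset of $B$ of positive measure, then $\mu^*(S \cap A) > 0$, since
  otherwise $\mu^*(S) \leq \mu(B \diff A) < \mu(B)$.

  On each Borel set $A$, fix a complete separable metric $d_A$ whose
  topology is finer than the one induced by $P$
  \cite[Theorem~13.1]{Kec95}.  Player~II keeps track of auxiliary sets
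  $S_n$, which need not be in $\Sigma$, such that $B_n$ is an envelope
  of $S_n$.  She starts with $S_{-1} \eqdef B_{-1} \eqdef P$.  When I
  plays $A_n \subseteq B_{n-1}$, the set $S_{n-1} \cap A_n$ has
  positive outer measure.  It is a countable union of sets of diameter
  at most $2^{-n}$ in each of the metrics $d_{A_0}, \ldots, d_{A_n}$.
  She lets $S_n$ be one of those that has positive outer measure, and
  plays an envelope $B_n \subseteq A_n$ of $S_n$.

  Pick $x_n \in S_n$ for each $n$.  The sets $S_n$ decrease, so for
  every $k$ the sequence ${(x_n)}_{n \geq k}$ is $d_{A_k}$-Cauchy.  Its
  limit in $A_k$ is also its limit in $P$, hence is independent of $k$.
  That point is in $\bigcap_k A_k = \bigcap_k B_k$.
\end{proof}

Case~(a) of the next theorem is also Fremlin's \cite{Fre00}.  It shows
that $\aleph_2$ is optimal in Corollary~\ref{corl:ZFC}.  We shall need
case~(b) in Section~\ref{sec:separable}, and one argument covers both.

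\begin{theorem}
  \label{thm:positive}
  Let $(X, \Sigma, \mu)$ be a weakly $\alpha$-favourable probability
  space.  Then $\mu$ is countably compact in each of the following
  cases:
  \begin{enumerate}
  \item[(a)] $\Sigma$ is generated by at most $\aleph_1$ sets;
  \item[(b)] $\mu$ is separable, and $\Sigma$ is generated by at most
    $\addN$ sets.
  \end{enumerate}
\end{theorem}
\begin{proof}
  In case~(a), let $\kappa \eqdef \aleph_1$ and
  $\Gamma \eqdef \omega_1$.  In case~(b), let $\kappa \eqdef \addN$ and
  $\Gamma \eqdef \nat$.  Let $L \eqdef \{0,1\}^\Gamma$.  We define a
  measurable map $\varphi \colon X \to L$ by listing the characteristic
  functions of generators of $\Sigma$ in case~(a), and of generators
  of a $\sigma$-algebra $\Sigma_0$ witnessing separability in case~(b).
  For every $E \in \Sigma$, we can then fix a measurable set
  $E^* \subseteq L$ such that $E$ and $\varphi^{-1}(E^*)$ differ by a
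  null set.  We take $X^* \eqdef L$, and we let
  $\theta \eqdef \varphi[\mu]$.  Let also
  $\{A_\eta \mid \eta < \kappa\}$ be an algebra of sets that generates
  $\Sigma$ and contains $\varphi^{-1}(V)$ for every clopen subset $V$
  of $L$.

  Fix a winning strategy for II.  A \emph{position} $p$ is a finite
  sequence of full rounds in which II follows that strategy.  We write
  $B(p)$ for her last move, or for $X$ if $p$ is empty.  Given $p$ and
  $\eta < \kappa$, consider the positions $q$ that extend $p$ by one
  round, in which I plays a subset of $B(p) \cap A_\eta$.  Let
  $D(p, \eta)$ be a maximal set of such positions with pairwise
  disjoint sets $B(q)$.  It is countable, since those sets have
  positive measure.  They cover $B(p) \cap A_\eta$ up to a null set,
  since otherwise I could play the remainder.  Therefore
  \[
    N(p, \eta) \eqdef
    \big(B(p)^* \cap A_\eta^*\big) \diff \bigcup_{q \in D(p,\eta)} B(q)^*
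  \]
  is $\theta$-null.  For $\xi < \kappa$, let $\Pi_\xi$ be the smallest
  set of positions that contains the empty one, and includes
  $D(p, \eta)$ whenever $p \in \Pi_\xi$ and $\eta < \xi$.  The sets
  $\Pi_\xi$ increase with $\xi$, have cardinality less than $\kappa$,
  and satisfy $\Pi_\xi = \bigcup_{\xi' < \xi} \Pi_{\xi'}$ at limit
  ordinals.  Let $N_\xi$ be the union of the sets $N(p, \eta)$ with
  $p \in \Pi_\xi$ and $\eta < \xi$.

  We define $\K$ as the family of all sets
  $K = \bigcap_{m \in \nat} A_{\eta_m}$ for which there are an ordinal
  $\xi < \kappa$ strictly above every $\eta_m$ and a closed subset $F$
  of $L$ such that
  \begin{equation}
    \label{eq:good}
    \varphi[K] \subseteq F \subseteq
    \Big(\bigcap_{m \in \nat} A_{\eta_m}^*\Big) \diff N_\xi.
  \end{equation}

  Step 1: $\K$ is countably compact.  Let ${(K_n)}_{n \in \nat}$ be a
  sequence in $\K$ with non-empty finite intersections, with witnesses
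  $\eta_{nm}$, $\xi_n$ and $F_n$.  By the first inclusion in
  (\ref{eq:good}) and the compactness of $L$, there is a point $t$ in
  $\bigcap_n F_n$.  List the ordinals $\eta_{nm}$ as
  $\zeta_0, \zeta_1, \ldots$  By the second inclusion, $t$ is in every
  $A_{\zeta_k}^*$ and in no $N_{\xi_n}$.

  We build positions $p_k \in \bigcup_n \Pi_{\xi_n}$ such that
  $t \in B(p_k)^*$, starting from the empty position $p_0$.  Assume
  that $p_k$ is given.  Since the ordinals $\xi_n$ are totally ordered,
  there is a single $n$ such that $p_k \in \Pi_{\xi_n}$ and
  $\zeta_k < \xi_n$.  Then $t$ is in $B(p_k)^* \cap A_{\zeta_k}^*$ but
  not in $N(p_k, \zeta_k)$, so there is a position
  $p_{k+1} \in D(p_k, \zeta_k) \subseteq \Pi_{\xi_n}$ such that
  $t \in B(p_{k+1})^*$.  The positions $p_k$ form an infinite play,
  which II wins.  Since $B(p_{k+1}) \subseteq A_{\zeta_k}$, the set
  $\bigcap_k A_{\zeta_k} = \bigcap_n K_n$ is non-empty.

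  Step 2: $\mu$ is inner regular with respect to $\K$.  Let
  $E \in \Sigma$ and $\epsilon > 0$.  By Carath\'eodory's extension
  theorem, $X \diff E$ is included in a countable union of members of
  our algebra of measure less than $\mu(X \diff E) + \epsilon$.  Taking
  complements, there is a subset $E' \eqdef \bigcap_m A_{\eta_m}$ of
  $E$ such that $\mu(E \diff E') < \epsilon$.

  We claim that there are an ordinal $\xi < \kappa$ strictly above
  every $\eta_m$ and a countable set $\Delta \subseteq \Gamma$ such
  that:
  \begin{enumerate}
  \item[(i)] every set $A_\eta^*$, $\eta < \xi$, depends only on
    $\Delta$;
  \item[(ii)] for every clopen set $V$ that depends only on $\Delta$,
    $\varphi^{-1}(V) = A_\eta$ for some $\eta < \xi$;
  \item[(iii)] $N_\xi$ is included in a measurable $\theta$-null set
    $N$ that depends only on $\Delta$.
  \end{enumerate}
  In case~(b), take $\Delta \eqdef \Gamma$ and any large enough
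  $\xi < \kappa$; (iii) holds because $N_\xi$ is a union of fewer than
  $\addN$ null sets.  In case~(a), start from a countable ordinal
  $\xi_0$ strictly above every $\eta_m$.  Given $\xi_k$, choose a
  countable set $\Delta_k$, containing the previous ones, such that the
  countably many sets $A_\eta^*$ ($\eta < \xi_k$) and $B(p)^*$
  ($p \in \Pi_{\xi_k}$) depend only on $\Delta_k$.  Then choose a
  countable $\xi_{k+1} > \xi_k$ such that (ii) holds of $\xi_{k+1}$ and
  $\Delta_k$.  The claim holds with $\xi \eqdef \sup_k \xi_k$,
  $\Delta \eqdef \bigcup_k \Delta_k$ and $N \eqdef N_\xi$.

  Let $H$ be obtained from $\bigcap_m A_{\eta_m}^*$ by removing $N$, as
  well as the countably many null sets $V \diff (\varphi^{-1}(V))^*$,
  where $V$ is clopen and depends only on $\Delta$.  By (i)--(iii), $H$
  depends only on $\Delta$, and $\theta(H) = \mu(E')$.  Since
  $\{0,1\}^\Delta$ is compact and metrizable, there is a closed set
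  $F \subseteq H$ that depends only on $\Delta$ and satisfies
  $\theta(H \diff F) < \epsilon$.  Write $F$ as $\bigcap_l V_l$, for a
  sequence of clopen sets $V_l$ that depend only on $\Delta$, and let
  \[
    K \eqdef E' \cap \varphi^{-1}(F)
    = \bigcap_m A_{\eta_m} \cap \bigcap_l \varphi^{-1}(V_l).
  \]
  By (ii), this is a countable intersection of sets $A_\eta$ with
  $\eta < \xi$.  We have
  $F \subseteq V_l \cap H \subseteq (\varphi^{-1}(V_l))^*$ for every
  $l$, so (\ref{eq:good}) holds of that intersection, and $K$ is in
  $\K$.  Finally, $K \subseteq E$ and
  $\mu(K) = \theta(F) > \mu(E) - 2\epsilon$.
\end{proof}

\section{Measures on Polish spaces}
\label{sec:polish}

It remains to move $\mu_I$ to a Polish space.  We do this by
enumerating the graphs of the elements of $X_I$.  Let $P_0$ be the set
of those sequences ${(a_n, v_n)}_{n \in \nat}$ in $C \times C$ such
that $a_m \neq a_n$ and $v_m \neq v_n$ for all $m \neq n$.  This is an
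uncountable $G_\delta$ subset of $(C \times C)^\nat$, hence a Polish
space.

\begin{lemma}
  \label{lemma:code}
  Let $I$ be any subset of $C$ whose complement is infinite.  For
  $z \eqdef {(a_n, v_n)}_{n \in \nat} \in P_0$ and $i \in I$, let
  $\pi(z)(i) \eqdef v_n$ if $i = a_n$, and $\pi(z)(i) \eqdef \bot$ if
  $i$ is none of the points $a_n$.  Then:
  \begin{enumerate}
  \item the image of $\pi \colon P_0 \to Y_I$ is $X_I$;
  \item $\pi^{-1}(E)$ is a Borel subset of $P_0$ for every
    $E \in \B_I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. The partial map $\pi(z)$ is well defined since the points $a_n$
  are distinct.  It is injective since the points $v_n$ are, and its
  domain is countable.  Conversely, let $x \in X_I$.  If its domain is
  infinite, then $x = \pi(z)$ for any one-to-one enumeration $z$ of its
  graph.  If it is finite, we first add infinitely many pairs $(a, v)$
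  to the graph, with fresh values of $a \in C \diff I$ and fresh values
  of $v \in C$.

  2. The $\sigma$-algebra $\B_I$ is generated by the sets
  $U_{iV} = \{y \mid y(i) \in V\}$, $i \in I$, $V \in \V$.  The set
  $\pi^{-1}(U_{iV})$ is the union over $n \in \nat$ of the closed sets
  $\{z \mid a_n = i \text{ and } v_n \in V\}$.
\end{proof}

Note that $I$ is not required to be Borel, since each generator
mentions only one of its elements.  We can now solve
Problem~\ref{pb:FN}.

\begin{theorem}[Problem FN is equivalent to CH]
  \label{thm:main}
  Let $P$ be an uncountable Polish space, for example $[0,1]$.  The
  following are equivalent:
  \begin{enumerate}
  \item $2^{\aleph_0} = \aleph_1$;
  \item every probability measure on a $\sigma$-algebra of Borel
    subsets of $P$ is countably compact;
  \item every regularly monocompact probability measure on a
    $\sigma$-algebra generated by at most $\aleph_2$ Borel subsets of
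    $P$ is approximated by a countably compact family.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $1 \Rightarrow 2$.  This is Fremlin's direction.  There are only
  $2^{\aleph_0} = \aleph_1$ Borel sets, so Proposition~\ref{prop:game}
  and Theorem~\ref{thm:positive}, case~(a), apply.

  $2 \Rightarrow 3$ is immediate.

  $3 \Rightarrow 1$.  All uncountable Polish spaces are Borel
  isomorphic \cite[Theorem~15.6]{Kec95}, so we may take $P = P_0$.
  Assume that $2^{\aleph_0} \geq \aleph_2$, and choose $I \subseteq C$
  of cardinality $\aleph_2$ with infinite complement.  Let $\pi$ be as
  in Lemma~\ref{lemma:code}.  Its image $X_I$ is a support of
  $\lambda_I$ by Lemma~\ref{lemma:X}, so $\lambda_I^\pi$ is a
  probability measure.  Its domain is generated by the $\aleph_2$ Borel
  sets $\pi^{-1}(U_{iV})$.

  Since $\pi$ maps $P_0$ onto $X_I$, taking inverse images of subsets
  of $X_I$ preserves and reflects inclusion and non-emptiness.  It also
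  commutes with intersections, and carries $\mu_I$ to $\lambda_I^\pi$.
  Hence $\lambda_I^\pi$ is regularly monocompact, by
  Proposition~\ref{prop:mono}.  However, every $\pi(z)$ is injective on
  its domain, so by Theorem~\ref{thm:collide} no countably compact
  family approximates $\lambda_I^\pi$.
\end{proof}

\section{Separable measures}
\label{sec:separable}

The counterexample above carries uncountably many independent events of
probability $1/2$, so it is not separable.  For separable measures, CH
is no longer the dividing line.

\begin{theorem}[Separable case, positive part]
  \label{thm:sep:yes}
  Assume that $\addN = 2^{\aleph_0}$.  Then every separable probability
  measure on a $\sigma$-algebra of Borel subsets of a Polish space is
  countably compact.
\end{theorem}
\begin{proof}
  Such a $\sigma$-algebra has at most $2^{\aleph_0}$ elements.  Apply
  Proposition~\ref{prop:game} and Theorem~\ref{thm:positive},
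  case~(b).
\end{proof}

In the other direction, we replace Lemma~\ref{lemma:free} by Freiling's
axiom of symmetry for null sets \cite{Frl86}:
\begin{itemize}
\item[(S)] for every family ${(N_a)}_{a \in C}$ of $\lambda$-null
  subsets of $C$, there are $a, b \in C$ such that $b \notin N_a$ and
  $a \notin N_b$.
\end{itemize}
As is well known, (S) follows from $\nonN < \covN$: take a non-null set
$S$ of size $\nonN$, a point $b$ outside $\bigcup_{a \in S} N_a$, and a
point $a$ in $S \diff N_b$.

\begin{theorem}[Separable case, negative part]
  \label{thm:sep:no}
  Assume (S).  Then there is a separable probability measure on a
  $\sigma$-algebra of Borel subsets of a Polish space that no countably
  compact family approximates.
\end{theorem}
\begin{proof}
  We see $C$ as a group under coordinatewise addition modulo $2$, so
  that $\lambda$ is translation invariant.  Let $P_1$ be the set of
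  pairs $z \eqdef (t, {(a_n)}_{n \in \nat})$ in $C \times C^\nat$ such
  that $t \neq a_m + a_n$ for all $m, n \in \nat$.  This is a
  $G_\delta$ set, hence a Polish space.  We write $t(z)$ for $t$, and
  $A(z)$ for $\{a_n \mid n \in \nat\}$.

  This time we lift a one-point space $\{\top\}$.  Let
  $Y \eqdef C \times \{\bot, \top\}^C$, and let $\nu$ be the product of
  $\lambda$ with copies of the Dirac mass at $\top$.  For
  $J \subseteq C$, let $\chi_J$ be equal to $\top$ on $J$ and to $\bot$
  elsewhere.  Define $\pi \colon P_1 \to Y$ by
  $\pi(z) \eqdef (t(z), \chi_{A(z)})$.  The sets
  $\{z \mid a \in A(z)\}$ are $F_\sigma$, so inverse images of
  measurable sets by $\pi$ are Borel.

  A measurable set $E \subseteq Y$ depends only on the first coordinate
  and on the coordinates in some countably infinite $J \subseteq C$.
  Up to a null set, it is then equal to $B \times \{\bot, \top\}^C$,
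  where $B \eqdef \{t \mid (t, \chi_J) \in E\}$.  If $\nu(E) > 0$, then
  $B$ contains a point $t$ outside the countable set $J + J$.  Pairing
  $t$ with an enumeration of $J$, we obtain a point $z \in P_1$ such
  that $\pi(z) \in E$.  Hence the image of $\pi$ is a support, and
  $\mu \eqdef \nu^\pi$ is a probability measure on a $\sigma$-algebra
  of Borel subsets of $P_1$.  Every set in its domain is equal to one
  of the form $\{z \mid t(z) \in B\}$, $B$ Borel, up to a null set, and
  then has measure $\lambda(B)$.  In particular, $\mu$ is separable.

  Assume that a countably compact family $\K$ approximates $\mu$.  For
  $a \in C$ and $V \in \V$, let
  $W_{aV} \eqdef \{z \mid t(z) \in V \text{ and } a \in A(z)\}$.  This
  differs from $\{z \mid t(z) \in V\}$ by a null set.  For every
  $k \in \nat$, we can therefore find a subset $K_{aVk} \in \K$ of
  $W_{aV}$, and a Borel set $B_{aVk} \subseteq V$, such that
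  $\lambda(V \diff B_{aVk}) < 2^{-k}$ and such that $K_{aVk}$ contains
  almost every $z$ with $t(z) \in B_{aVk}$.

  Call $t$ a \emph{density point} of a Borel set $B$ if the relative
  measure of $B$ in the cylinder determined by the first $n$ bits of
  $t$ tends to $1$.  Let $G_a$ be the set of those $t \in C$ such that,
  for every clopen neighborhood $V$ of $t$, $t$ is a density point of
  $B_{aVk}$ for some $k$.  By Lebesgue's density theorem, the
  complement of $G_a$ is null.  So is its translate
  $N_a \eqdef \{b \mid a + b \notin G_a\}$.  By (S), there are
  $a, b \in C$ such that $t \eqdef a + b$ is in $G_a \cap G_b$.

  For every clopen neighborhood $V$ of $t$, choose $k(V)$ and $\ell(V)$
  such that $t$ is a density point of $B_{aVk(V)}$ and of
  $B_{bV\ell(V)}$.  Finitely many sets with a common density point meet
  in a set of positive measure.  It follows that the sets $K_{aVk(V)}$
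  and $K_{bV\ell(V)}$ have the finite intersection property, hence a
  common point $z$.  Then $a$ and $b$ are in $A(z)$, and
  $t(z) = t = a + b$.  This contradicts the definition of $P_1$.
\end{proof}

\begin{corollary}
  \label{corl:sep}
  If ZFC is consistent, then the restriction of Problem~\ref{pb:FN} to
  separable measures is independent of
  $\mathrm{ZFC} + \neg\mathrm{CH}$.
\end{corollary}
\begin{proof}
  Martin's axiom implies $\addN = 2^{\aleph_0}$, and is consistent with
  $2^{\aleph_0} = \aleph_2$.  Adding $\aleph_2$ random reals to a model
  of CH gives $\nonN = \aleph_1 < \covN = 2^{\aleph_0} = \aleph_2$.
  (See \cite{BJ95} for both facts.)  Theorem~\ref{thm:sep:yes} applies
  in the first case, and Theorem~\ref{thm:sep:no} in the second.
\end{proof}

\end{document}
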